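\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Zp{\Z_{(p)}}
\def\supp{{\rm supp}}
\def\calE{{\cal E}}
\def\calF{{\cal F}}
\def\calP{{\cal P}}
\def\ba{\boldsymbol{a}}
\def\bc{\boldsymbol{c}}
\def\be{\boldsymbol{e}}
\def\bg{\boldsymbol{g}}
\def\bh{\boldsymbol{h}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bz{\boldsymbol{z}}
\def\bA{\boldsymbol{A}}
\def\bE{\boldsymbol{E}}
\def\bG{\boldsymbol{G}}
\def\bH{\boldsymbol{H}}
\def\bI{\boldsymbol{I}}
\def\bM{\boldsymbol{M}}
\def\bT{\boldsymbol{T}}
\def\bX{\boldsymbol{X}}
\def\bDelta{\boldsymbol{\Delta}}
\def\bTheta{\boldsymbol{\Theta}}
\def\btheta{\boldsymbol{\theta}}
\def\blam{\boldsymbol{\lambda}}
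\def\bxi{\boldsymbol{\xi}}
\def\hbM{\widehat{\bM}}
\def\kotimes{\otimes\cdots\otimes}

\begin{document}

\title{$p$-adic Lifting and Higher Order Tensor Completion\\ below the $d^{k/2}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study how many uniformly sampled entries are needed to complete a higher order tensor exactly in polynomial time. For a $k$th order tensor of dimension $d\times\cdots\times d$ and growing rank $r$, the known general purpose algorithms need at least $d^{k/2}$ entries. We show that this barrier can be passed for random tensors with quantized factors, such as random signs, or Gaussian variables rounded to odd multiples of an arbitrarily small step. For every order $k\ge3$, every rank $r\le cd$ and all choices of the weights, $O(k^2d^2\log(kd)+k^3r^3)$ entries suffice. When $r$ is any fixed power of $kd$, the sample size and the running time remain polynomial in $kd$, with an exponent that does not depend on $k$. No coherence parameter or condition number enters the sample size. The method is arithmetic: modulo a small power of a prime, such a tensor is a low degree polynomial whatever its order, and it can be recovered one digit at a time.
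\end{abstract}

\section{Introduction}

Many data sets come as multiway arrays, and an array with $k$ modes of length $d$ is seldom seen in full. Tensor completion asks for the missing entries of $\bT\in\R^{d\times\cdots\times d}$ given $\{\bT(x):x\in\Omega\}$, where $\Omega$ is a uniformly sampled subset of $[d]^k$ of size $n$. For $k\ge3$, the sample size that identifies a low rank tensor is far below what efficient algorithms are known to need, and the gap widens with $k$. Our aim is to remove this dependence on the order for a basic class of random tensors, while letting the rank grow polynomially with the dimension.

\subsection{Tensor completion}

We consider tensors of the form
\begin{equation}\label{eq:model}
\bT=\sum_{s=1}^r\lambda_s\,\bu_{1s}\kotimes\bu_{ks},
\end{equation}
with \emph{weights} $\lambda_s\in\R$ and \emph{factors} $\bu_{js}\in\R^d$. All Tucker ranks of $\bT$ are at most $r$.

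Yuan and Zhang (2016) proved that an incoherent tensor with Tucker ranks at most $r$ is recovered by minimizing an incoherent nuclear norm as soon as
\begin{equation}\label{eq:yz}
n\gtrsim\big(r^{(k-1)/2}d^{3/2}+r^{k-1}d\big)(\log d)^2 .
\end{equation}
Here the power of $d$ does not grow with the order. For fixed $k$ and $r$, nearly linear sample sizes have since been obtained by Ghadermarzy, Plan and Y{\i}lmaz (2019) for approximate recovery, and by Hamaguchi and Tanigawa (2024) for the identifiability of generic tensors. None of these estimators is known to be computable in polynomial time. Yuan and Zhang end their paper by raising this issue.

\subsection{Polynomial time methods}

Efficient methods include alternating minimization (Jain and Oh, 2014; Liu and Moitra, 2020), sum of squares relaxations (Barak and Moitra, 2016; Potechin and Steurer, 2017), spectral methods (Montanari and Sun, 2018; Stephan and Zhu, 2024) and gradient descent (Xia and Yuan, 2019; Cai et al., 2022). Up to logarithmic factors, the best of their sample size requirements is
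\begin{equation}\label{eq:barrier}
n\gtrsim r\,d^{k/2}.
\end{equation}
Barak and Moitra related the factor $d^{k/2}$ to the refutation of random constraint satisfaction problems. Their evidence concerns noisy observations, but $d^{k/2}$ is often quoted as the limit for exact completion as well.

Fewer entries suffice under adaptive or structured sampling (Krishnamurthy and Singh, 2013; Haselby et al., 2024), or with side information on the factors (Yu and Xi, 2022; Li and Ng, 2026). Under uniform sampling, the results closest to ours use Gaussian elimination over $\F_2$. In this way Stephan and Zhu (2024) and Gomez-Leos and L\'opez (2024) pass the barrier at rank one. Kocaoglu et al.\ (2014) treat the case of $d=2$ and sign factors, under a nondegeneracy condition, with sample size and time polynomial in $k$ and $2^r$. We are not aware of a published method that passes the barrier for centered random factors when the rank is a power of $d$.

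\subsection{Completion by $p$-adic lifting}

Fix a prime $p$. We assume that the factors lie on a grid that avoids the origin, and that they are random.
\begin{itemize}
\item[(G)] The factors are integer vectors, and $\bu_{js}(i)\equiv\bu_{js}(1)\not\equiv0\pmod p$ for all $j,s,i$.
\item[(R)] The entries $\bu_{js}(i)$ are independent, and each falls in any given residue class modulo $p^2$ with probability at most $\rho<1$.
\end{itemize}
The step of the grid is absorbed in the weights. The reader may take $p=2$, in which case (G) says that the entries are odd. Both conditions hold with $p=2$ and $\rho=1/2$ in each of the following examples.
\begin{enumerate}
\item The entries are independent random signs.
\item The entries are independent Gaussian variables with mean zero, each rounded to the nearest odd multiple of a step $h>0$. Any symmetric law on the odd integers will do, since $u\not\equiv-u\pmod4$ for odd $u$.
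\item We start from arbitrary real factors, and replace each entry by one of the two adjacent odd multiples of $h$, chosen by a fair coin. The rounded tensor is the one that is observed and recovered.
\end{enumerate}

The idea is as follows. Under (G), changing one index changes each rank one term by a multiple of $p$. If we expand $\bT$ around the corner $(1,\dots,1)$, a term that involves $q$ modes is therefore divisible by $p^q$. So modulo $p^4$ the tensor is a cubic polynomial, whatever its order, and it can be interpolated from scattered entries. The coefficients of this polynomial are low order moments of the factors. We show that they determine all higher moments with no loss of $p$-adic precision. Subtracting the resulting approximation from the data exposes the next digit, and we repeat.

Several ingredients are classical. That the low bits of a short sum of parities have low degree goes back to Bernasconi and Codenotti (1999), and interpolation over $\F_2$ was used for learning by Mossel, O'Donnell and Servedio (2004). Solving a problem digit by digit follows Hensel and Dixon (1982). Over a field, multiplication matrices are computed from moments in tensor decomposition (Brachat et al., 2010) and in the learning of automata (Beimel et al., 2000). Moments of order $2D+1$ and a spanning condition of degree $D$ appear together in the decoding of Reed--Muller codes (Saptharishi, Shpilka and Volk, 2017; Kopparty and Potukuchi, 2018).

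\subsection{Outline}

Our main result is that, under (G) and (R), a tensor of any order $k\ge3$ and any rank $r\le cd$ can be completed exactly in polynomial time with high probability, provided that
\begin{equation}\label{eq:main}
n\gtrsim k^2d^2\log(kd)+k^3r^3 .
\end{equation}
The constants depend on $p$ and $\rho$ only, and the weights are arbitrary. For fixed $k\ge5$, this improves on (\ref{eq:barrier}) by a power of $d$ at every rank $r\le cd$. It also improves on (\ref{eq:barrier}) when $k=4$ and $\log d\ll r\ll d$, and when $k=3$ and $d^{1/2}\log d\ll r\ll d^{3/4}$. For fixed $k\ge4$ and $r^{k-1}\ge d$, it is even below the requirement (\ref{eq:yz}) of the convex program. A second result covers overcomplete tensors: for each fixed $D$, ranks up to order $(kd)^D$ can be handled with $O((kd)^{2D+1}\log(kd))$ entries.

The class we treat is narrower than that of Yuan and Zhang. Condition (G) is essential to the method, and we prove nothing about unquantized factors. The observations must also be nearly exact, so there is no conflict with the evidence of Barak and Moitra.

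Section \ref{sec:alg} introduces the moment expansion and shows how low order moments determine the others. Section \ref{sec:prob} gives the interpolation properties of a random set of entries. Section \ref{sec:main} combines the two to prove the completion results, and Section \ref{sec:dis} discusses what remains open.

\section{Moment Expansion of a Quantized Tensor}\label{sec:alg}

Let $\Zp$ be the ring of rational numbers whose denominator is prime to $p$. Congruences modulo $p^t$ make sense in $\Zp$, and every element is congruent to an integer. We use two standard facts. First, a family of vectors generates $\Zp^r$ if and only if its reduction modulo $p$ spans $\F_p^r$, since both statements say that some $r\times r$ minor is a unit. Second, systems of linear congruences modulo powers of $p$ can be solved in polynomial time. In this section (G) holds and the weights belong to $\Zp$.

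For $y\in[d]^k$, write $\supp(y)=\{j:y_j\ne1\}$ and $|y|=|\supp(y)|$. If $y$ and $z$ have disjoint supports, $y\vee z$ denotes their coordinatewise maximum. Put
$$
\chi_y(x)=\prod_{j\in\supp(y)}\mathbf 1\{x_j=y_j\},\qquad x\in[d]^k .
$$
By (G), the numbers
$$
a_{js}(i)=\frac1p\left(\frac{\bu_{js}(i)}{\bu_{js}(1)}-1\right),\qquad
\theta_s=\lambda_s\prod_{j=1}^k\bu_{js}(1)
$$
belong to $\Zp$, and $a_{js}(1)=0$. Let $\btheta=(\theta_s)_{s\le r}$, and let $\bA_j$ be the $d\times r$ matrix whose $i$th row is $\ba_j(i)=(a_{js}(i))_{s\le r}$. With $\odot$ denoting the entrywise product, define
$$
\ba(y)=\bigodot_{j\in\supp(y)}\ba_j(y_j)\in\Zp^r,\qquad \bM(y)=\langle\btheta,\ba(y)\rangle ,
$$
where the empty product is the vector of ones. We call $\bM(y)$ a \emph{moment of order $|y|$}. For any tensor $\bX$, let
$$
\calE\bX(x)=\sum_{y\in[d]^k}p^{|y|}\bX(y)\chi_y(x).
$$

\begin{proposition}\label{prop:expand}
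$\bT=\calE\bM$.
\end{proposition}

\begin{proof}
We have $\bT(x)=\sum_s\theta_s\prod_{j\in\supp(x)}\{1+p\,a_{js}(x_j)\}$. Expanding the product gives one term for each subset of $\supp(x)$, that is, for each $y$ with $\chi_y(x)=1$.
\end{proof}

We say that the factors are \emph{$D$-spanning}, with respect to disjoint blocks of modes $J_1,J_2,J_3\subset[k]$, if for each $\ell=1,2,3$ the vectors $\ba(y)$ with $y$ in
$$
B_\ell=\{y:\ \supp(y)\subset J_\ell,\ |y|\le D\}
$$
span $\F_p^r$ modulo $p$. This condition does not involve the weights. The next theorem loses no precision, however divisible by $p$ the weights may be.

\begin{theorem}\label{th:extend}
Suppose that the factors are $D$-spanning with respect to known blocks. Given $t\ge1$ and the moments of order at most $2D+1$ modulo $p^t$, one can compute a representation of an integer tensor $\hbM$ such that
$$
\hbM(y)\equiv\bM(y)\pmod{p^t}\qquad\text{for all }y\in[d]^k .
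$$
The computation, and the evaluation of any entry of $\hbM$ or $\calE\hbM$, take time polynomial in $(kd)^D$ and $t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:extend}]
All congruences in this proof are modulo $p^t$. For $\bv,\bw\in\Zp^r$, write $\bv\sim\bw$ if $\btheta\odot\bv\equiv\btheta\odot\bw$. This relation is preserved by linear combinations and by entrywise multiplication with any vector of $\Zp^r$. The vectors $\ba(z)$, $z\in B_\ell$, generate $\Zp^r$. Hence, for each $\ell$,
\begin{equation}\label{eq:test}
\bv\sim\bw\quad\Longleftrightarrow\quad
\langle\btheta\odot\bv,\ba(z)\rangle\equiv\langle\btheta\odot\bw,\ba(z)\rangle\ \text{ for all }z\in B_\ell .
\end{equation}

Let $\ell'$ and $\ell''$ both differ from $\ell$; they may be equal. Take $y\in B_{\ell'}$, and an index $\eta$ with $|\eta|\le1$ whose support avoids $J_\ell\cup J_{\ell'}$. Consider the system
\begin{equation}\label{eq:system}
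\sum_{y'\in B_{\ell''}}c_{y'}\bM(y'\vee z)\equiv\bM(y\vee\eta\vee z),\qquad z\in B_\ell ,
\end{equation}
in the unknowns $c_{y'}$. It involves only moments of order at most $2D+1$. By (\ref{eq:test}), it is equivalent to
$$
\ba(y)\odot\ba(\eta)\sim\sum_{y'\in B_{\ell''}}c_{y'}\,\ba(y').
$$
It is therefore solvable, because the vectors on the right generate $\Zp^r$, and we can compute a solution.

We use (\ref{eq:system}) in two ways. With $|\eta|=0$, it rewrites a combination of the vectors of one block as an equivalent combination of those of another, the third block playing the role of $J_\ell$. With $|\eta|=1$ and $\ell'=\ell''$, it multiplies such a combination by $\ba_j(i)$, provided that $j\notin J_\ell\cup J_{\ell'}$. Every mode $j$ lies outside two of the three blocks. So we may pass from $B_1$ to a block that does not contain $j$, multiply, and pass back. This gives, for all $j\in[k]$ and $i\ge2$, an integer matrix $\bG_j(i)$ indexed by $B_1\times B_1$ such that
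$$
\ba(y)\odot\ba_j(i)\sim\sum_{y'\in B_1}\bG_j(i)_{yy'}\,\ba(y'),\qquad y\in B_1 .
$$

Set $\bG_j(1)=\bI$, and let $\bh\in\Z^{B_1}$ be the indicator of the corner $(1,\dots,1)$. Multiplying in one mode at a time, we get for every $y\in[d]^k$
$$
\ba(y)\sim\sum_{y'\in B_1}\big[\bh^\top\bG_1(y_1)\cdots\bG_k(y_k)\big]_{y'}\,\ba(y').
$$
Let $\bg$ be an integer vector congruent to $(\bM(y'))_{y'\in B_1}$. Taking inner products with $\btheta$ shows that
$$
\hbM(y):=\bh^\top\bG_1(y_1)\cdots\bG_k(y_k)\,\bg\equiv\bM(y).
$$
Finally, as in Proposition \ref{prop:expand},
$$
\calE\hbM(x)=\bh^\top\prod_{j=1}^k\big(\bI+p\,\mathbf 1\{x_j\ne1\}\,\bG_j(x_j)\big)\,\bg .
$$
The matrices have at most $(kd)^D$ rows, and their entries may be taken in $[0,p^t)$. This gives the time bound.
\end{proof}

\section{Interpolation from Sampled Entries}\label{sec:prob}

We next show that a random set of entries gives access to the low order moments. Let $\calP_q$ be the space of functions $[d]^k\to\F_p$ spanned by those that depend on at most $q$ coordinates. The functions $\chi_y$ with $|y|\le q$ form a basis, so that
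$$
N_q:=\dim\calP_q=\sum_{i\le q}\binom ki(d-1)^i\le(kd)^q .
$$
We call $\Omega$ \emph{$q$-interpolating} if no nonzero member of $\calP_q$ vanishes on it.

\begin{lemma}\label{lm:lift}
Suppose that $\Omega$ is $q$-interpolating.
\begin{itemize}
\item[(i)] If $c_y\in\Zp$ and $\sum_{|y|\le q}c_y\chi_y\equiv0\pmod{p^m}$ on $\Omega$, then every $c_y\equiv0\pmod{p^m}$.
\item[(ii)] For any tensor $\bDelta$ with entries in $\Zp$, the residues $\bDelta(y)\bmod p$ with $|y|\le q$ can be computed in polynomial time from the values of $\calE\bDelta$ on $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $(\chi_y(x))_{x\in\Omega,\,|y|\le q}$ has full column rank modulo $p$, and hence a left inverse over $\Zp$. This proves (i). For (ii), note that
$$
\calE\bDelta\equiv\sum_{|y|\le q}p^{|y|}\bDelta(y)\chi_y\pmod{p^{q+1}} .
$$
By (i), solving these congruences on $\Omega$ gives $p^{|y|}\bDelta(y)$ modulo $p^{q+1}$, and thus $\bDelta(y)$ modulo $p$.
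\end{proof}

Interpolating all of $\calP_3$ costs about $(kd)^3$ entries. To reach (\ref{eq:main}) we work with a smaller space. Call a subspace $V\subset\F_p^d$ \emph{$\gamma$-spread} if no nonzero vector of $V$ takes the same value on more than $(1-\gamma)d$ coordinates. Given subspaces $V_1,\dots,V_k$, let $\calF$ consist of the functions
\begin{equation}\label{eq:F}
f(x)=f_2(x)+\sum_{j_1<j_2<j_3}\phi_{j_1j_2j_3}(x_{j_1},x_{j_2},x_{j_3}),
\end{equation}
with $f_2\in\calP_2$ and $\phi_{j_1j_2j_3}\in V_{j_1}\otimes V_{j_2}\otimes V_{j_3}$.

\begin{theorem}\label{th:sample}
Let $\Omega$ be a uniformly sampled subset of $[d]^k$ of size $n$.
\begin{itemize}
\item[(i)] The probability that $\Omega$ is not $q$-interpolating is at most $N_q\exp(-n/N_q)$.
\item[(ii)] If every $V_j$ is $\gamma$-spread and has dimension at most $r$, then the probability that some nonzero member of $\calF$ vanishes on $\Omega$ is at most
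$$
N_2\exp(-n/N_2)+p^{N_2+k^3r^3}\exp(-\gamma^3n/8).
$$
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:sample}]
Both events become less likely as $\Omega$ grows, and $\Omega$ can be coupled to contain $n$ independent uniform points. We may therefore sample with replacement.

(i) The set $S=\{x:|x|\le q\}$ has $N_q$ elements. It is $q$-interpolating, because the matrix $(\chi_y(x))_{x,y\in S}$ is triangular with unit diagonal when the indices are ordered by the size of their support. Permuting $[d]$ separately in each mode preserves $\calP_q$, so the image of $S$ under any such permutation is also $q$-interpolating.

Let $K$ be a subspace of $\calP_q$, and let $U$ be the set of points at which some member of $K$ is nonzero. Restriction to an interpolating set is injective on $K$. Hence $U$ contains at least $\dim K$ points of every image of $S$. Averaging over the permutations, which act transitively on $[d]^k$, gives
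$$
|U|/d^k\ge\dim K/N_q .
$$
Now let $K_i$ consist of the members of $\calP_q$ that vanish at the first $i$ sampled points. Given $K_i$, the next point lowers the dimension by one with probability at least $\dim K_i/N_q$. So the expectation of $\dim K_n$ is at most $N_q(1-1/N_q)^n$, which proves (i).

(ii) Part (i) takes care of the members of $\calP_2$. Let $f\in\calF\setminus\calP_2$. Then some $\phi=\phi_{j_1j_2j_3}$ in (\ref{eq:F}) is nonzero. Draw a uniform point $x$ and independent uniform replacements $x'_{j_1},x'_{j_2},x'_{j_3}$ for three of its coordinates. Form the mixed third difference of $f$, that is, its alternating sum over the eight resulting points. Every term of (\ref{eq:F}) other than $\phi$ is a sum of functions that miss one of the three modes. So the result is the mixed third difference of $\phi$.

Some fiber of $\phi$ along mode $j_1$ is a nonzero vector of $V_{j_1}$. Hence, with probability at least $\gamma$, the array $\phi(x_{j_1},\cdot,\cdot)-\phi(x'_{j_1},\cdot,\cdot)$ is a nonzero member of $V_{j_2}\otimes V_{j_3}$. Repeating the argument in the other two modes, the third difference is nonzero with probability at least $\gamma^3$. Each of the eight points is uniform, so $f$ is nonzero on a fraction at least $\gamma^3/8$ of $[d]^k$. Since $|\calF|\le p^{N_2+k^3r^3}$, a union bound completes the proof.
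\end{proof}

\section{Tensor Completion}\label{sec:main}

We first treat rational weights, and return to real ones at the end of the section. Let $b$ be an integer such that the factor entries are at most $2^b$ in absolute value, and the weights are fractions with a common denominator whose numerators and denominator obey the same bound. The algorithm is given $p$, $r$ and $b$. We say that it \emph{completes} $\bT$ if it returns a representation from which any entry of $\bT$ can be computed exactly. Bounds on the running time cover both the construction and the evaluation of an entry. If $n\ge d^k$, it is understood that $\Omega=[d]^k$.

\begin{theorem}\label{th:main}
Assume (G) and (R), and let $k\ge3$ and $\beta>0$. There are constants $c,C>0$, depending only on $p$ and $\rho$, and a deterministic algorithm running in time polynomial in $k$, $d$, $n$ and $b$, with the following property. If $r\le cd$ and
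$$
n\ge C(1+\beta)\big\{k^2d^2\log(kd)+k^3r^3\big\},
$$
then with probability at least $1-(kd)^{-\beta}-ke^{-cd}$ over the factors and $\Omega$, the algorithm completes $\bT$ for every choice of rational weights.
\end{theorem}

The randomness of the factors is used only through the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lm:code}
Assume (G) and (R). Let $c=(1-\rho)^2/(4+8\log p)$ and $\gamma=(1-\rho)/4$. If $r\le cd$, then with probability at least $1-ke^{-cd}$, every $\bA_j$ has rank $r$ modulo $p$, and its column space $V_j\subset\F_p^d$ is $\gamma$-spread.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Condition on the event of Lemma \ref{lm:code}. The factors are then $1$-spanning with respect to the blocks $\{1\},\{2\},\{3\}$. Define $\calF$ from the column spaces $V_j$. By Theorem \ref{th:sample}(ii), if $C$ is large enough, then with probability at least $1-(kd)^{-\beta}$ no nonzero member of $\calF$ vanishes on $\Omega$. In particular $\Omega$ is $2$-interpolating. Neither event involves the weights, and the rest of the proof is deterministic.

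Multiplying the data by $p^b$, we may assume that the weights belong to $\Zp$. For $t=0,1,2,\dots$ we construct, in the form given by Theorem \ref{th:extend}, an integer tensor $\hbM$ with $\hbM\equiv\bM\pmod{p^t}$. For $t=0$ take $\hbM=0$. Suppose that $\hbM$ has been found for some $t$, and put
$$
\bDelta=p^{-t}(\bM-\hbM).
$$
Its entries belong to $\Zp$. By Proposition \ref{prop:expand}, $\calE\bDelta=p^{-t}(\bT-\calE\hbM)$, which we can compute on $\Omega$. We pass from $t$ to $t+1$ in three steps.

\medskip\noindent
\emph{Step 1: moments of order at most two.}
Lemma \ref{lm:lift}(ii) with $q=2$ gives $\bDelta(y)$ modulo $p$, and hence $\bM(y)$ modulo $p^{t+1}$, for $|y|\le2$. For each mode $j$ fix another mode $j'$, and let
$$
\bH_j=\bA_j\bTheta\bA_{j'}^\top,\qquad\bTheta={\rm diag}(\btheta).
$$
The first row and column of $\bH_j$ vanish, and its other entries are moments of order two. So $\bH_j$ is now known modulo $p^{t+1}$.

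\medskip\noindent
\emph{Step 2: moments of order three.}
Let $\bX$ be an array, let $|z|=2$, and let $j\notin\supp(z)$. The \emph{cubic fiber} of $\bX$ at $z$ along mode $j$ is the vector of length $d$ whose first coordinate is zero, and whose $i$th coordinate, for $i\ge2$, is the value of $\bX$ at the index obtained from $z$ by setting $z_j=i$. The cubic fiber of $\bM$ is $\bA_j\bTheta\ba(z)$. The rows of $\bA_{j'}$ generate $\Zp^r$, so this fiber equals $\bH_j\bc$ for some $\bc\in\Zp^d$.

We look for numbers $\bDelta'(y)$, $|y|\le3$, such that
\begin{itemize}
\item[(a)] $\sum_{|y|\le3}p^{|y|}\bDelta'(y)\chi_y(x)\equiv\calE\bDelta(x)\pmod{p^4}$ for all $x\in\Omega$;
\item[(b)] for every $j$, each cubic fiber of $\hbM+p^t\bDelta'$ along mode $j$ is congruent modulo $p^{t+1}$ to a linear combination of the columns of $\bH_j$.
\end{itemize}
With the coefficients in (b) as additional unknowns, this is a system of linear congruences of polynomial size. It is solvable, since $\bDelta$ is a solution. We compute any solution $\bDelta'$, and claim that $\bE=\bDelta'-\bDelta$ satisfies
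\begin{equation}\label{eq:claim}
\bE(y)\equiv0\pmod p\qquad\text{whenever }|y|=3 .
\end{equation}

Let $\be$ be a cubic fiber of $\bE$ along mode $j$. Both $\bDelta'$ and $\bDelta$ satisfy (b), and the columns of $\bH_j$ are combinations of those of $\bA_j$. Hence
$$
p^t\be\equiv\bA_j\bc\pmod{p^{t+1}}
$$
for some $\bc\in\Zp^r$. Since $\bA_j$ has a left inverse over $\Zp$, the vector $\bc$ is divisible by $p^t$. Dividing by $p^t$ shows that $\be$ belongs to $V_j$ modulo $p$. This holds for all cubic fibers. So for any three modes $j_1<j_2<j_3$, the array of the $\bE(y)$ with support $\{j_1,j_2,j_3\}$, extended by zero where one of the three coordinates equals $1$, belongs modulo $p$ to $V_{j_1}\otimes V_{j_2}\otimes V_{j_3}$.

Next, since both $\bDelta'$ and $\bDelta$ satisfy (a),
\begin{equation}\label{eq:diff}
\sum_{|y|\le3}p^{|y|}\bE(y)\chi_y\equiv0\pmod{p^4}\qquad\text{on }\Omega .
\end{equation}
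Read this modulo $p^3$. The terms with $|y|=3$ drop out, and Lemma \ref{lm:lift}(i) shows that $p^{|y|}\bE(y)$ is divisible by $p^3$ for $|y|\le2$. Therefore
$$
f=\sum_{|y|\le3}p^{|y|-3}\bE(y)\chi_y
$$
has coefficients in $\Zp$. Its reduction modulo $p$ belongs to $\calF$ by the previous paragraph, and vanishes on $\Omega$ by (\ref{eq:diff}). So the reduction is zero. As the $\chi_y$ are linearly independent, (\ref{eq:claim}) follows. Consequently $\hbM(y)+p^t\bDelta'(y)\equiv\bM(y)\pmod{p^{t+1}}$ for $|y|=3$.

\medskip\noindent
\emph{Step 3: all moments.}
We now know the moments of order at most three modulo $p^{t+1}$. Theorem \ref{th:extend} with $D=1$ gives a new $\hbM$ with $\hbM\equiv\bM\pmod{p^{t+1}}$. Its representation is computed afresh from these residues, so its size does not accumulate from one round to the next.

\medskip
We stop at $t=(k+3)b+\lceil\log_2r\rceil+2$, when we have $\bT\equiv\calE\hbM\pmod{p^t}$. Each entry of the rescaled tensor is a fraction with numerator at most $A=p^br2^{(k+1)b}$ in absolute value, and with denominator at most $2^b$ and prime to $p$. Since $p^t>2A\cdot2^b$, such a fraction is determined by its residue modulo $p^t$, and the extended Euclidean algorithm finds it (Wang, Guy and Davenport, 1982). The number of rounds and the cost of each round are polynomial, which completes the proof.
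\end{proof}

The proof uses independence only among the entries of one mode. Theorem \ref{th:main} therefore also holds for symmetric tensors, where $\bu_{1s}=\cdots=\bu_{ks}$.

We turn to ranks that exceed the dimension.

\begin{theorem}\label{th:over}
Assume (G) and (R). Let $D\ge1$, $k\ge3D$, $\beta>0$ and $m=\lfloor k/(3D)\rfloor(d-1)$. There is a deterministic algorithm, running in time polynomial in $(kd)^D$, $n$ and $b$, with the following property. If $r\le(m/2)^D$ and
$$
n\ge(2D+1+\beta)(kd)^{2D+1}\log(kd),
$$
then with probability at least $1-(kd)^{-\beta}-3Dr\rho^{m/2}$, the algorithm completes $\bT$ for every choice of rational weights.
\end{theorem}

The proof rests on the next lemma, which is proved in the Appendix. Statements of this kind appear in Abbe, Shpilka and Wigderson (2015) and Anari et al.\ (2018).

\begin{lemma}\label{lm:product}
Let $\bxi_1,\dots,\bxi_D\in\F_p^m$ have independent entries, each taking any given value with probability at most $\rho$. Let $1\le h\le m$, and let $W$ be a subspace of $(\F_p^m)^{\otimes D}$ with $\dim W<h^D$. Then
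$$
\P\{\bxi_1\kotimes\bxi_D\in W\}\le D\rho^{m-h+1}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:over}]
Fix $3D$ disjoint groups of $\lfloor k/(3D)\rfloor$ modes each, and form three blocks of $D$ groups. Condition on all the entries $\bu_{js}(1)$. For $i\ge2$, the residue of $a_{js}(i)$ modulo $p$ determines that of $\bu_{js}(i)$ modulo $p^2$. So these residues are independent, and each takes any given value with probability at most $\rho$.

Consider one block. For $s\in[r]$ and $g\in[D]$, let $\bxi_{gs}\in\F_p^m$ list the residues $a_{js}(i)$ with $j$ in the $g$th group and $i\ge2$. Form the matrix whose rows are the vectors $\ba(y)$ modulo $p$, where $\supp(y)$ consists of exactly one mode from each group of the block. Its $s$th column is $\bxi_{1s}\kotimes\bxi_{Ds}$. By Lemma \ref{lm:product} with $h=\lceil m/2\rceil$, each column lies in the span of the preceding ones with probability at most $D\rho^{m/2}$. If this never happens, the rows span $\F_p^r$. Hence the factors are $D$-spanning with probability at least $1-3Dr\rho^{m/2}$.

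By Theorem \ref{th:sample}(i), $\Omega$ is $(2D+1)$-interpolating with probability at least $1-(kd)^{-\beta}$. On these two events, run the iteration from the proof of Theorem \ref{th:main}, with Steps 1 and 2 replaced by Lemma \ref{lm:lift}(ii) for $q=2D+1$. This gives all moments of order at most $2D+1$ modulo $p^{t+1}$, and Theorem \ref{th:extend} gives the new $\hbM$. The stopping rule and the reconstruction are unchanged.
\end{proof}

Theorem \ref{th:over} covers every polynomial rank. Indeed, let $r\le(kd)^\alpha$ for a fixed $\alpha$, and put $D=\lfloor\alpha\rfloor+1$. If $k\ge3D$, then $m\ge kd/(12D)$, so the theorem applies once $kd$ is large. If $k<3D$, the whole tensor has fewer than $d^{3D}$ entries. In both cases the sample size and the time are polynomial in $kd$, with an exponent that depends on $\alpha$ alone. For $d=2$, this replaces the factor $2^r$ in the result of Kocaoglu et al.\ (2014) by a polynomial when the parities are random.

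Finally, the weights need not be rational, as long as the entries are available to polynomially many bits.

\begin{corollary}\label{cor:real}
On the event of Theorem \ref{th:main} or Theorem \ref{th:over}, the following holds for all real weights with $|\lambda_s|\le2^b$ and all $0<\epsilon<1$. There is an $L$, polynomial in $n,k,r,b$ and $\log(1/\epsilon)$, such that from the observed entries, each given to within $2^{-L}$, one can compute in polynomial time a representation of a tensor that differs from $\bT$ by at most $\epsilon$ in every entry.
\end{corollary}

The proof is in the Appendix. When the weights are integers, much larger errors can be tolerated, because $\bT$ is then an integer tensor. Rounding removes independent $N(0,\sigma^2)$ errors from all observations with probability at least $1-2n\exp\{-1/(8\sigma^2)\}$. For example, a sum of $r$ random sign tensors, whose entries are of order $\sqrt r$, is still completed exactly when $\sigma\le(16\log n)^{-1/2}$.

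\section{Concluding Remarks}\label{sec:dis}

Yuan and Zhang showed that the order of a tensor need not appear in the power of $d$ required for exact completion, at the price of a convex program that is not known to be tractable. We have obtained the same phenomenon with a polynomial time algorithm for random tensors with quantized factors. The dependence on the rank is polynomial as well, with an exponent that is free of the order.

Some assumptions of our kind appear to be unavoidable. Already at rank one, a sign tensor observed with Gaussian noise of constant variance is an instance of the planted noisy XOR problem, which is believed to be hard below $d^{k/2}$ entries. Some nondegeneracy of the factors also seems necessary. Any function of $k$ hidden signs, one for each coordinate of the index, is a combination of $2^k$ sign tensors, so the worst case contains the candidate one-way functions of Goldreich (2000).

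Two questions remain open. The first is whether the term $d^2$ in (\ref{eq:main}) can be lowered when $r$ is a small power of $d$. This is what would be needed to reduce the power of $d$ at orders three and four. The second is whether (G) can be dropped. If the grid contains the origin, or if the factors are unquantized, then the higher moments no longer vanish modulo a prime power. We do not know whether $d^{k/2}$ can be passed at polynomial rank in that case.

\appendix

\section{Proof of Lemma \ref{lm:code}}

Fix $j$ and condition on the entries $\bu_{js}(1)$, $s\in[r]$. For $i\ge2$, the residue of $a_{js}(i)$ modulo $p$ determines that of $\bu_{js}(i)$ modulo $p^2$. So these residues are independent, and each takes any given value with probability at most $\rho$. For a nonzero $\bc\in\F_p^r$, the same is then true of the coordinates $2,\dots,d$ of $\bA_j\bc$.

By Hoeffding's inequality, a given value is taken by more than $(1+\rho)(d-1)/2$ of these coordinates with probability at most $\exp\{-(1-\rho)^2(d-1)/2\}$. We take a union bound over $j$, $\bc$ and the value. Since $r+1\le2r\le2cd$ and $d-1\ge d/2$, the total probability is at most
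$$
k\exp\{2cd\log p-(1-\rho)^2d/4\}=ke^{-cd}.
$$
Outside this event, each $\bA_j\bc$ with $\bc\ne0$ differs from any given value in at least $(1-\rho)(d-1)/2\ge\gamma d$ coordinates. In particular $\bA_j\bc\ne0$. Both claims follow.

\section{Proof of Lemma \ref{lm:product}}

Consider first a subspace of $\F_p^m$ of dimension less than $h$. Some $h-1$ coordinates of its members determine the remaining $m-h+1$. So $\bxi_D$ belongs to it with probability at most $\rho^{m-h+1}$. This settles the case $D=1$.

For $D\ge2$ and $\bxi\in\F_p^m$, let
$$
W_{\bxi}=\{\bv\in(\F_p^m)^{\otimes(D-1)}:\ \bv\otimes\bxi\in W\},
$$
and call $\bxi$ bad if $\dim W_{\bxi}\ge h^{D-1}$. If there were $h$ linearly independent bad vectors, the corresponding spaces $W_{\bxi}\otimes\bxi$ would form a direct sum of dimension at least $h^D$ inside $W$, which is impossible. Hence the bad vectors lie in a subspace of dimension less than $h$, and $\bxi_D$ is bad with probability at most $\rho^{m-h+1}$. Given a value of $\bxi_D$ that is not bad, induction shows that $\bxi_1\kotimes\bxi_{D-1}\in W_{\bxi_D}$ with probability at most $(D-1)\rho^{m-h+1}$. Adding the two bounds proves the lemma.

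\section{Proof of Corollary \ref{cor:real}}

We round the data to the observations of a nearby tensor with rational weights, in the spirit of Frank and Tardos (1987). The tool is Proposition 1.39 of Lenstra, Lenstra and Lov\'asz (1982): given rationals $\alpha_1,\dots,\alpha_n$ and $0<\delta<1$, one can find in polynomial time integers $z_1,\dots,z_n$ and $Q$ such that
$$
|z_i-Q\alpha_i|\le\delta,\qquad1\le Q\le2^{n(n+1)/4}\delta^{-n}.
$$

Let $\bX$ be the $d^k\times r$ integer matrix whose columns are the tensors $\bu_{1s}\kotimes\bu_{ks}$. Denote its rows by $\bX(x)$, and the submatrix of observed rows by $\bX_\Omega$. All minors of $\bX$ are at most $H=r!\,2^{kbr}$ in absolute value. The algorithm is deterministic and succeeds for all rational weights, so $\bX_\Omega\blam=0$ implies $\bX\blam=0$ for rational $\blam$. Hence $\bX_\Omega$ and $\bX$ have the same rank. Choose a nonsingular submatrix of $\bX_\Omega$ of maximal size, with rows $\Omega_0$ and columns $S_0$. By Cramer's rule, every $x\in[d]^k$ satisfies a relation
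\begin{equation}\label{eq:relation}
c_0\bX(x)=\sum_{\omega\in\Omega_0}c_\omega\bX(\omega),
\end{equation}
with integer coefficients of absolute value at most $H$ and $c_0\ne0$.

Put $\delta=\epsilon/\{4(r+1)H\}$, and choose $L$ so that $2^{-L}2^{n(n+1)/4}\delta^{-n}\le\delta$. Applying the quoted result to the data gives $Q$ and $\bz\in\Z^\Omega$ with
$$
|\bz(x)-Q\bT(x)|\le2\delta,\qquad x\in\Omega .
$$
The entries of $\bT$ satisfy (\ref{eq:relation}). So for $x\in\Omega$, the integer $c_0\bz(x)-\sum_\omega c_\omega\bz(\omega)$ has absolute value at most $2\delta(r+1)H<1$, and it must be zero. It follows that $\bz=\bX_\Omega\widetilde\blam$, where $\widetilde\blam$ is the vector supported on $S_0$ that satisfies these equations on $\Omega_0$. By Cramer's rule, $\widetilde\blam$ is rational, with denominator at most $H$ and numerators at most $rH\|\bz\|_{\ell_\infty}$.

We can therefore run the algorithm on $\bz$, with a polynomially larger value of $b$, to complete $\bX\widetilde\blam$. The tensor $Q^{-1}\bX\widetilde\blam$ is within $2\delta$ of $\bT$ on $\Omega_0$. By (\ref{eq:relation}), it is within $2\delta rH\le\epsilon$ of $\bT$ everywhere.

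\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Abbe, E., Shpilka, A. and Wigderson, A. (2015). Reed--Muller codes for random erasures and errors. \emph{IEEE Trans. Inform. Theory} 61.
\item Anari, N., Daskalakis, C., Maass, W., Papadimitriou, C., Saberi, A. and Vempala, S. (2018). Smoothed analysis of discrete tensor decomposition and assemblies of neurons. \emph{NeurIPS}.
\item Barak, B. and Moitra, A. (2016). Noisy tensor completion via the sum-of-squares hierarchy. \emph{COLT}.
\item Beimel, A., Bergadano, F., Bshouty, N., Kushilevitz, E. and Varricchio, S. (2000). Learning functions represented as multiplicity automata. \emph{J. ACM} 47.
\item Bernasconi, A. and Codenotti, B. (1999). Spectral analysis of Boolean functions as a graph eigenvalue problem. \emph{IEEE Trans. Comput.} 48.
\item Brachat, J., Comon, P., Mourrain, B. and Tsigaridas, E. (2010). Symmetric tensor decomposition. \emph{Linear Algebra Appl.} 433.
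\item Cai, C., Li, G., Poor, H. V. and Chen, Y. (2022). Nonconvex low-rank tensor completion from noisy data. \emph{Oper. Res.} 70.
\item Dixon, J. D. (1982). Exact solution of linear equations using $p$-adic expansions. \emph{Numer. Math.} 40.
\item Frank, A. and Tardos, \'E. (1987). An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7.
\item Ghadermarzy, N., Plan, Y. and Y{\i}lmaz, \"O. (2019). Near-optimal sample complexity for convex tensor completion. \emph{Inf. Inference} 8.
\item Goldreich, O. (2000). Candidate one-way functions based on expander graphs. ECCC TR00-090.
\item Gomez-Leos, A. and L\'opez, O. (2024). Simple and nearly-optimal sampling for rank-1 tensor completion via Gauss-Jordan. arXiv:2408.05431.
\item Hamaguchi, H. and Tanigawa, S. (2024). Sample complexity of low-rank tensor recovery from uniformly random entries. arXiv:2408.03504.
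\item Haselby, C., Iwen, M., Karnik, S. and Wang, R. (2024). Tensor Deli: tensor completion for low CP-rank tensors via random sampling. arXiv:2403.09932.
\item Jain, P. and Oh, S. (2014). Provable tensor factorization with missing data. arXiv:1406.2784.
\item Kocaoglu, M., Shanmugam, K., Dimakis, A. G. and Klivans, A. (2014). Sparse polynomial learning and graph sketching. arXiv:1402.3902.
\item Kopparty, S. and Potukuchi, A. (2018). Syndrome decoding of Reed--Muller codes and tensor decomposition over finite fields. \emph{SODA}.
\item Krishnamurthy, A. and Singh, A. (2013). Low-rank matrix and tensor completion via adaptive sampling. \emph{NeurIPS}.
\item Lenstra, A. K., Lenstra, H. W. and Lov\'asz, L. (1982). Factoring polynomials with rational coefficients. \emph{Math. Ann.} 261.
\item Li, J. and Ng, M. K. (2026). Tensor completion using subspace information. arXiv:2609.24501.
\item Liu, A. and Moitra, A. (2020). Tensor completion made practical. arXiv:2006.03134.
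\item Montanari, A. and Sun, N. (2018). Spectral algorithms for tensor completion. \emph{Comm. Pure Appl. Math.} 71.
\item Mossel, E., O'Donnell, R. and Servedio, R. (2004). Learning functions of $k$ relevant variables. \emph{J. Comput. System Sci.} 69.
\item Potechin, A. and Steurer, D. (2017). Exact tensor completion with sum-of-squares. arXiv:1702.06237.
\item Saptharishi, R., Shpilka, A. and Volk, B. L. (2017). Efficiently decoding Reed--Muller codes from random errors. \emph{IEEE Trans. Inform. Theory} 63.
\item Stephan, L. and Zhu, Y. (2024). A non-backtracking method for long matrix and tensor completion. \emph{COLT}.
\item Wang, P. S., Guy, M. J. T. and Davenport, J. H. (1982). $P$-adic reconstruction of rational numbers. \emph{SIGSAM Bull.} 16.
\item Xia, D. and Yuan, M. (2019). On polynomial time methods for exact low-rank tensor completion. \emph{Found. Comput. Math.} 19.
\item Yu, C. L. and Xi, X. (2022). Tensor completion with nearly linear samples given weak side information. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 6.
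\item Yuan, M. and Zhang, C.-H. (2016). Incoherent tensor norms and their applications in higher order tensor completion. arXiv preprint.
\end{list}
\end{small}

\end{document}
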